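# Short proofs for odd colour classes in cliques and four-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett, Heath and Zerbib proved that the edges of $K_n$ can be coloured with $n^{o(1)}$ colours so that every $K_5$ contains some colour an odd number of times. We give a half-page, self-contained proof with no case analysis and no induction. It works for every fixed clique and finds a colour that occurs exactly once, which proves a conjecture of Conlon. We also reprove their second theorem, on four-cycles in $K_{n,n}$, by an explicit colouring that improves the error term to $O(\sqrt n)$.

## 1. Introduction

Let $g(G,H)$ be the least number of colours in an edge-colouring of $G$ in which every copy of $H$ contains some colour an odd number of times. An *$H$-code* is a family of graphs on $[n]$ no two of which have a copy of $H$ as their symmetric difference. Let $d_H(n)$ be the largest size of an $H$-code, divided by $2^{\binom n2}$. Motivated by Alon's work on these codes [1], Bennett, Heath and Zerbib [4] proved two theorems.

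**Theorem A.** $g(K_n,K_5)\le n^{o(1)}$, and consequently $d_{K_5}(n)\ge n^{-o(1)}$.

**Theorem B.** $g(K_{n,n},C_4)=n/2+o(n)$.

### Previous proofs

The proof of Theorem A in [4] uses a colouring of Cameron and Heath, together with their structural results about it [5, 6]. Twelve further lemmas exclude the remaining colour patterns on $K_5$. The number of colours is $\exp(O(\sqrt{\log n}\log\log n))$. Ge, Xu and Zhang [9] proved Theorem A independently, also by classifying colour patterns.

The simplest earlier proof we know is Yip's [16]. It uses $\exp(O(\sqrt{\log n}))$ colours and finds a colour occurring exactly once. The colouring is built by iterating a product operation, with an induction hypothesis covering both $K_3$ and $K_5$. In the inductive step, a bad five-set is shown to consist of a rectangle and one more point, and this configuration is then ruled out.

Yip also proved $g(K_n,K_8)=n^{o(1)}$, and Li, Yan and Ye [12] extended his method to $K_9$ and $K_{12}$. Very recently, Zhang [17] proved $g(K_n,K_p)\le\exp(O_p((\log n)^{1-1/p}))$ for every $p\ge4$. That proof uses a recursive colouring, a sequence of refining partitions and an inductive parity argument with three cases.

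Conlon conjectured that, for every fixed $p$, one can use $n^{o(1)}$ colours so that every $K_p$ has a colour occurring *exactly once*. He proved this for $p\le7$ (see [16], where the conjecture is stated). To our knowledge, the general case has remained open.

The proof of Theorem B in [4] applies the conflict-free hypergraph matching theorem [10], with several families of test functions, and then the local lemma. It uses $n/2+O(n^{1-\delta})$ colours for a small unspecified $\delta>0$. Crawford, Heath, Henderschedt, Schwieder and Zerbib [8] extended the result to $K_{2,t}$, again using hypergraph matchings.

### What is new

**Theorem 1.** *Fix $p\ge2$. The edges of $K_n$ can be coloured with $n^{o(1)}$ colours so that every clique with at least $2$ and at most $p$ vertices has a colour that occurs on exactly one of its edges.*

**Corollary 2.** *For every fixed $p\ge2$, we have $g(K_n,K_p)\le n^{o(1)}$ and $d_{K_p}(n)\ge n^{-o(1)}$.*

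**Theorem 3.** *For all $n\ge2$, we have $(n+1)/2\le g(K_{n,n},C_4)\le n/2+O(\sqrt n)$.*

Theorem 1 proves Conlon's conjecture. Corollary 2 recovers Zhang's subpolynomial bound, and its case $p=5$ is Theorem A. The proof never examines the possible colour patterns on a clique. Its only external input is that a nonzero polynomial of degree at most $D$ over a finite field has at most $D$ roots. Although it gives Theorem A in full, its $o(1)$ term decays more slowly than in the constructions above (see Remark 1).

Theorem 3 sharpens Theorem B. Its upper bound is new and uses neither matchings nor probability. Its lower bound is the one in [4].

## 2. Cliques

The vertices of $K_n$ will be polynomials. Each edge will choose a point and record the values of its two endpoints there. If an edge of a clique chooses a point at which all vertices of the clique take different values, then its colour is unique in that clique. The following digraph ensures that some edge does so. A loop counts as a directed cycle of length $1$.

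**Lemma 4.** *For all $r,D\ge1$ there is a finite digraph with no directed cycle of length at most $r$, in which every set of at most $D$ vertices has a common out-neighbour.*

*Proof.* Let $M=1+D+\dots+D^r$. The vertices are the sequences $A=(A_0,\dots,A_r)$ of subsets of $[M]$ such that
$$|A_i|\le D^i\ \text{ for all } i,\qquad A_0\not\subseteq A_1\cup\dots\cup A_r .$$
Put an arc $A\to B$ if $A_{i-1}\subseteq B_i$ for all $1\le i\le r$.

A directed cycle of length $\ell\le r$ through $A$ would give $A_0\subseteq A_\ell$, which is not allowed.

Given a set $P$ of at most $D$ vertices, let $B_i=\bigcup_{A\in P}A_{i-1}$ for $1\le i\le r$. Then $|B_i|\le D^i$, so some $b\in[M]$ lies in none of these sets. The sequence $(\{b\},B_1,\dots,B_r)$ is a common out-neighbour of $P$. ∎

*Proof of Theorem 1.* Fix $D\ge1$, put $r=\binom p2$, and let $W$ be the vertex set of the digraph in Lemma 4. Let $q$ be the least power of $2$ with $q\ge|W|$ and $q^{D+1}\ge n$. Identify $W$ with any subset of $\mathbb F_q$ of size $|W|$, and identify the vertices of $K_n$ with distinct polynomials over $\mathbb F_q$ of degree at most $D$.

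The endpoints of an edge $e=\{f,h\}$ agree at no more than $D$ points of $W$. Choose a common out-neighbour $w_e\in W$ of these points, and give $e$ the colour
$$\bigl(w_e,\ \{f(w_e),\,h(w_e)\}\bigr).$$

Let $S$ be a clique with $2\le|S|\le p$. Its edges choose at most $r$ points, so these points span no directed cycle. Hence one of them, say $w_e$, has no out-neighbour among them. If two members of $S$ agreed at $w_e$, the edge $e'$ joining them would satisfy $w_e\to w_{e'}$, a contradiction. So the members of $S$ take distinct values at $w_e$, and no other edge of $S$ has the colour of $e$.

We have used at most $|W|q^2=O_{p,D}(n^{2/(D+1)})$ colours. Since $D$ is arbitrary, $n^{o(1)}$ colours suffice. ∎

The passage from colourings to codes is due to Alon [1]. We include a proof for completeness.

*Proof of Corollary 2.* The bound on $g$ is immediate. Take the colouring of Theorem 1, with $N=n^{o(1)}$ colours, and put $r=\binom p2$. For a graph $F$ on $[n]$, let $\pi(F)\in\{0,1\}^N$ record the parity of the number of its edges in each colour. If $F\triangle F'$ is a copy of $K_p$, then $\pi(F)$ and $\pi(F')$ are distinct and at Hamming distance at most $r$.

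Each vector has at most $N^r$ others within distance $r$. We can therefore greedily partition $\{0,1\}^N$ into at most $N^r+1$ classes, none containing two distinct vectors within distance $r$. The preimage of each class under $\pi$ is a $K_p$-code, and these preimages cover all graphs on $[n]$. Thus $d_{K_p}(n)\ge1/(N^r+1)=n^{-o(1)}$. ∎

This completes the proof of Theorem A.

**Remark 1 (the rate).** We have $\log|W|=O_p(D^r)$. Taking $D=\lceil(\log n)^{1/(r+1)}\rceil$ gives $\exp(O_p((\log n)^{r/(r+1)}))$ colours, where $r=\binom p2$. We do not improve the explicit bounds on $g(K_n,K_p)$ cited in the introduction.

**Remark 2 (the Erdős–Gyárfás problem).** Deleting an endpoint of a uniquely coloured edge removes a colour from a clique. Repeating this shows that every $K_p$ in our colouring has at least $p-1$ colours. So, as Yip anticipated [16], we also obtain the theorem of Conlon, Fox, Lee and Sudakov [7] that $n^{o(1)}$ colours suffice for this property.

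**Remark 3 (sources of the ideas).** Recording a position where two words differ, together with their values there, goes back to [14, 7]. Using a point and the value of a polynomial at that point as a colour is familiar from Linial's colour reduction [13].

The existence of the digraphs in Lemma 4 was proved by Anbalagan, Huang, Lovett, Norin, Vetta and Wu [2], using a theorem of Haight [11] in additive number theory. Our direct construction avoids that theorem. It stores a bounded history together with a fresh label, a device also used in finite model theory (see, for example, [3]). The main new step here is to let such a digraph choose the evaluation points.

## 3. Four-cycles

We now prove Theorem 3. View a colouring of $K_{n,n}$ as an $n\times n$ array, so that four-cycles are $2\times2$ subarrays. A four-cycle has no odd colour class exactly when its cells split into two monochromatic pairs. These pairs are its columns, its rows or its diagonals. So a colouring is valid if and only if both of the following hold.

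**(i)** Any two rows have the same colour in at most one column, and any two columns have the same colour in at most one row.

**(ii)** No $2\times2$ subarray has both diagonals monochromatic.

### The lower bound

With $c$ colours, each row contains at least $n-c$ monochromatic pairs of cells, since $\binom j2\ge j-1$. By (i), each pair of columns arises from at most one row. Hence $n(n-c)\le\binom n2$, which gives $c\ge(n+1)/2$.

### The colouring

We write down a Latin square and merge almost all its symbols in pairs.

Let $V=\mathbb Z_{29}^k$. Modulo $29$, the number $2$ has order $28$, with $2^{14}=-1$ and $2^{22}=5$. Doubling therefore splits $V\setminus\{0\}$ into cycles of length $28$. Label the elements around each cycle $0,1,2,3,0,1,2,3,\dots$. Multiplication by $2$ adds $1$ to the label modulo $4$, while multiplication by any of $-1$, $4$ and $5$ adds $2$.

Let $T$ be the set of elements labelled $0$ or $1$. Put $\varepsilon(t)=(-1)^{\text{label of }t}$ for $t\ne0$, and $\varepsilon(0)=1$. Then $|T|=(|V|-1)/2$, and
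$$T\cap(-T)=T\cap4T=\emptyset,\qquad \varepsilon(4t)=\varepsilon(t),\tag{1}$$
$$\varepsilon(s)=-\varepsilon(t)\quad\text{whenever }2s=5t\ne0.\tag{2}$$
(The pairs $\{t,4t\}$ with $t\in T$ form a *strong starter*, as used in constructions of Room squares [15].)

Let $m\equiv1\pmod{30}$ be a positive integer, and let $\Gamma=V\times\mathbb Z_m$. Multiplication by each of $2$, $3$ and $5$ is invertible on both factors. Index the rows and columns by $\Gamma$. In row $x=(x_1,x_2)$ and column $y=(y_1,y_2)$, put the symbol
$$L(x,y)=\bigl(x_1+y_1,\ \ x_2+\varepsilon(x_1+y_1)\,y_2\bigr)\in\Gamma .$$
This is a Latin square, because $L(x,y)$ and either one of $x,y$ determine the other.

Let $U=T\times(\mathbb Z_m\setminus\{0\})$. By (1), the pairs $\{u,4u\}$ with $u\in U$ are disjoint. Give each such pair of symbols one colour, and give every remaining symbol its own colour. The number of colours is
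$$|\Gamma|-|U|=\tfrac12\bigl(|\Gamma|+|V|+m-1\bigr).\tag{3}$$

### Proof of (i)

Suppose that distinct rows $x,x'$ have the same colour in column $y$. The two symbols differ, so they are $u$ and $4u$ for some $u\in U$. Since $\varepsilon(4u_1)=\varepsilon(u_1)$, subtracting them gives
$$x'-x=\pm3u,$$
with the plus sign exactly when $L(x,y)=u$. As $T\cap(-T)=\emptyset$, the difference $x'-x$ determines both the sign and $u$. So $x$ and $x'$ determine $L(x,y)$, and hence $y$.

If distinct columns $y,y'$ have the same colour in row $x$, the same subtraction gives
$$y'-y=\pm3\bigl(u_1,\ \varepsilon(u_1)u_2\bigr).$$
Again this determines the sign and $u$, hence $L(x,y)$, and hence $x$.

### Proof of (ii)

For $x\ne x'$ and $y\ne y'$, write
$$a=L(x,y),\quad a'=L(x',y'),\qquad b=L(x,y'),\quad b'=L(x',y).$$
Suppose that $a,a'$ share a colour and $b,b'$ share a colour. By (1), we may put $\sigma=\varepsilon(a_1)=\varepsilon(a'_1)$ and $\tau=\varepsilon(b_1)=\varepsilon(b'_1)$. The definition of $L$ gives
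$$a_1+a'_1=b_1+b'_1.\tag{4}$$
Each diagonal is of one of two types: a repeated symbol $u,u$, or a merged pair $u,4u$ with $u\in U$.

*Suppose the types are the same.* Then $a+a'=\kappa u$ and $b+b'=\kappa v$ for some $u\in\{a,a'\}$ and $v\in\{b,b'\}$, with the same $\kappa\in\{2,5\}$. By (4), $u_1=v_1$, so $\sigma=\tau$. The second coordinates of $a+a'$ and $b+b'$ then both equal $x_2+x'_2+\sigma(y_2+y'_2)$. Hence $\kappa u=\kappa v$, and so $u=v$. This repeats a symbol in a row or column, which is impossible.

*Suppose the types differ.* After swapping $y$ and $y'$ if necessary, we have $a=a'$ and $\{b,b'\}=\{u,4u\}$ with $u\in U$. Now (4) reads $2a_1=5u_1\ne0$, so $\sigma=-\tau$ by (2). Therefore
$$\pm3u_2=b_2-b'_2=x_2-x'_2+\tau(y'_2-y_2)=x_2-x'_2+\sigma(y_2-y'_2)=a_2-a'_2=0 .$$
This contradicts $u_2\ne0$.

### Choice of parameters

Given $n\ge2$, choose $k$ with $\sqrt n\le29^k<29\sqrt n$. Let $m$ be the least integer with $m\ge n/29^k$ and $m\equiv1\pmod{30}$. Then $|V|$ and $m$ are $O(\sqrt n)$, and $n\le|\Gamma|<n+30|V|$. By (3), restricting the colouring to any $n$ rows and $n$ columns gives a valid colouring of $K_{n,n}$ with at most $n/2+O(\sqrt n)$ colours. This proves Theorem 3, and with it Theorem B. ∎
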